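\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide,enumerate,amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\capa}{\operatorname{Cap}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\inte}{\operatorname{int}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Sobolev density and the topology of the domain]
{A density problem for Sobolev spaces and the topology of the domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all bounded domains $\Omega\subset\R^n$ such that $W^{1,\infty}$ is dense in $W^{1,p}$ on every image of $\Omega$ under a homeomorphism of $\R^n$. For $n=2$ and $1\le p\le 2$ they are the domains whose complement has at most countably many one-point components. For $n=2$ and $2<p<\infty$ they are the domains whose holes do not cluster, in a sense that we define. For $n\ge3$ there are none, so the theorem of Lewis on Jordan domains fails in every dimension above two. We also prove that in an arbitrary bounded planar domain density for $p\le2$ is decided at the one-point components alone, and that it holds whenever these have zero $p$-capacity.
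\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $\Omega\subset\R^n$, $n\ge2$, is a bounded domain. For $1\le p\le\infty$ the Sobolev space $W^{1,p}(\Omega)$ consists of the functions in $L^p(\Omega)$ whose weak gradient is in $L^p(\Omega)$, and it is normed by
$$\|u\|_{W^{1,p}(\Omega)}=\|u\|_{L^p(\Omega)}+\|\nabla u\|_{L^p(\Omega)}.$$
For $1\le p<\infty$ we call $\Omega$ a \emph{$p$-density domain} if $W^{1,\infty}(\Omega)$ is dense in $W^{1,p}(\Omega)$. This is necessary for the density of $C^\infty(\R^n)$. It can fail, as O'Farrell \cite{OF} showed. See \cite{SSS,Bi} for further examples concerning approximation up to the boundary.

In the plane, topological assumptions can force density without any regularity of the boundary. Lewis \cite{L} proved that $C^\infty(\R^2)$ is dense in $W^{1,p}(\Omega)$, $1<p<\infty$, for every Jordan domain. Giacomini and Trebeschi \cite{GT} proved that $W^{1,2}(\Omega)$ is dense in $W^{1,p}(\Omega)$, $1\le p<2$, if some set of $\mathcal H^{2-p}$-measure zero meets every component of $\R^2\setminus\Omega$. Koskela and Zhang \cite{KZ} showed that simply connected planar domains are $p$-density domains for all $p$; see \cite{NRS} for higher derivatives. Koskela, Rajala and Zhang \cite{KRZ} extended this to finitely connected planar domains and, in all dimensions, to domains that are Gromov hyperbolic in the quasihyperbolic metric. For each $1<p<\infty$ they also found a domain in $\R^3$, homeomorphic to a ball but not bounded by a topological sphere, in which no $W^{1,q}$ with $q>p$ is dense in $W^{1,p}$.

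In this paper we find out exactly when topology forces density. In space it never does.

\begin{thm}\label{space}
Let $n\ge3$ and let $\Omega\subset\R^n$ be any bounded domain. There is a homeomorphism $h\colon\R^n\to\R^n$ such that $h(\Omega)$ is not a $p$-density domain for any $1\le p<\infty$.
\end{thm}

Taking $\Omega$ to be a ball, we get a domain bounded by a tame sphere in which $C^\infty(\R^n)$ is dense in no $W^{1,p}$. The planar answer needs two notions.

\begin{defn}
Let $\Omega\subset\R^2$ be a bounded domain. We denote by $P(\Omega)$ the set of points $x$ such that $\{x\}$ is a component of $\R^2\setminus\Omega$.

We say that \emph{the holes of $\Omega$ cluster} if there are domains $\Omega\supset U_1\supset U_2\supset\cdots$ with $\diam U_j\to0$ such that each $U_j$ contains a Jordan curve surrounding uncountably many points of $\R^2\setminus\Omega$.
\end{defn}

For instance, the holes cluster if $\Omega$ is a disk minus a sequence of disjoint closed disks shrinking to an interior point, and minus that point. They do not cluster if $\Omega$ is finitely connected, or if the diameters of the components of $\R^2\setminus\Omega$ are bounded away from zero.

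\begin{thm}\label{main}
Let $\Omega\subset\R^2$ be a bounded domain.
\begin{enumerate}[\rm 1)]
\item Let $1\le p\le2$. Then $h(\Omega)$ is a $p$-density domain for every homeomorphism $h$ of $\R^2$ if and only if $P(\Omega)$ is at most countable.
\item Let $2<p<\infty$. Then $h(\Omega)$ is a $p$-density domain for every homeomorphism $h$ of $\R^2$ if and only if the holes of $\Omega$ do not cluster.
\end{enumerate}
\end{thm}

If only the topology of $\Omega$ itself is prescribed, the answer is as follows.

\begin{cor}\label{intrinsic}
Let $\Omega\subset\R^2$ be a bounded domain. Every bounded planar domain homeomorphic to $\Omega$ is a $p$-density domain if and only if either $1\le p\le2$ and $\Omega$ is at most countably connected, or $2<p<\infty$ and $\Omega$ is finitely connected.
\end{cor}

The positive part for $p\le2$ comes from a result on individual domains. Write $H^{1,p}(\Omega)$ for the closure of $W^{1,\infty}(\Omega)$ in $W^{1,p}(\Omega)$. Call a point \emph{regular} if it has a neighborhood $V$ such that $\psi u\in H^{1,p}(\Omega)$ for all $u\in W^{1,p}(\Omega)$ and $\psi\in C_c^\infty(V)$. The other points form a compact set $\Sigma_p(\Omega)\subset\partial\Omega$. A point is regular if $\Omega\cap V$ is a $p$-density domain for one of its neighborhoods $V$, for example a Gromov hyperbolic one.

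\begin{thm}\label{capacity}
Let $1\le p\le2$.
\begin{enumerate}[\rm 1)]
\item A bounded domain $\Omega\subset\R^2$ is a $p$-density domain if and only if
$$\capa_p\big(P(\Omega)\cap\Sigma_p(\Omega)\big)=0.$$
In particular it is one whenever $\capa_p(P(\Omega))=0$.
\item If $E$ is a compact nowhere dense subset of a line and $\capa_p(E)>0$, then there is a bounded domain $\Omega\subset\R^2$ with $P(\Omega)\subset E$ that is not a $p$-density domain.
\end{enumerate}
\end{thm}

Nothing is assumed about the components with more than one point. There may be uncountably many of them, they may have positive area, and arbitrarily small ones may accumulate everywhere on the boundary. Since sets of $\mathcal H^{2-p}$-measure zero have zero $p$-capacity, Theorem~\ref{capacity} contains the result of \cite{GT} for domains, with $W^{1,\infty}$ in place of $W^{1,2}$. It also covers the exponent $p=2$. We do not give a geometric test for the regularity of a point of $P(\Omega)$; such a test would have to handle the removability examples of \cite{K,KRZ}.

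The same proof extends the theorem of Lewis, for $p\le2$, to arbitrary connectivity.

\begin{cor}\label{lewis}
Let $1\le p\le2$, let $\Omega\subset\R^2$ be a bounded domain, and let $O_1,O_2,\dots$ be the components of $\R^2\setminus\overline\Omega$. If $\capa_p(\partial\Omega\setminus\bigcup_i\partial O_i)=0$, then $C^\infty(\R^2)$ is dense in $W^{1,p}(\Omega)$.
\end{cor}

We use no conformal maps in the proof of Theorem~\ref{capacity}. By duality, an obstruction to density is the rotated gradient of a stream function $v$. This point of view comes from \cite{BV,C,GT}, and it is an idea of \cite{GT} to show that $v$ maps the complement to a null set. There this is derived from the H\"older continuity of $v$. Our observation is that the coarea formula disposes of all the nondegenerate components at once. The counterexamples combine plane topology with two model configurations. One is a variant of the product of Cantor sets in \cite[Section 4]{KRZ}. The other exploits the positive capacity of points for $p>2$, whose role in Neumann problems is known from \cite{DEP}.

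Section 2 contains the analytic and topological tools. In Section 3 we prove Theorem~\ref{capacity} and the other density results. Section 4 is devoted to the counterexamples, and completes the proofs of Theorems~\ref{space} and~\ref{main}.

We write $p'$ for the conjugate exponent, $|E|$ for Lebesgue measure and $\nabla^\perp v=(-D_2v,D_1v)$. The notation $a\lesssim b$ means that $a$ is at most a constant multiple of $b$. The capacity $\capa_p(E)$ is the infimum of $\|\eta\|^p_{W^{1,p}(\R^2)}$ over the functions $\eta$ with $\eta\ge1$ almost everywhere near $E$; for $p\le2$ countable sets have zero capacity. The inner distance $\dist_\Omega(x,y)$ is the infimum of the lengths of curves joining $x$ and $y$ in $\Omega$. Functions in $W^{1,\infty}(\Omega)$ are taken continuous, and then they are Lipschitz for $\dist_\Omega$. The letter $K$ always denotes the complement of the domain under consideration.

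\section{Stream functions and localization}

In this section we first reduce density to a statement on vector fields and study their stream functions. We then show that density is local in the inner metric, and list the topological facts that we need.

\subsection{Stream functions}

Let $\mathcal A$ be either $W^{1,\infty}(\Omega)$ or $C^\infty(\R^n)$. For an integrable vector field $\Phi$ on $\Omega$ we write $\Phi\perp\mathcal A$ if $\int_\Omega\Phi\cdot\nabla w\,dx=0$ for all $w\in\mathcal A$.

\begin{lem}\label{dual}
Let $1\le p<\infty$. Suppose that $\int_\Omega\Phi\cdot\nabla u\,dx=0$ for every bounded $u\in W^{1,p}(\Omega)$ and every $\Phi\in L^{p'}(\Omega;\R^n)$ with $\Phi\perp\mathcal A$. Then $\mathcal A$ is dense in $W^{1,p}(\Omega)$.
\end{lem}

\begin{proof}
By truncation it suffices to approximate a bounded $u$. The Hahn--Banach theorem gives $w_j\in\mathcal A$ with $\nabla w_j\to\nabla u$ in $L^p(\Omega)$. Since $\Omega$ is connected, after adding constants and passing to a subsequence we have $w_j\to u$ almost everywhere. Take $T\in C_c^\infty(\R)$ with $T(t)=t$ for $|t|\le\|u\|_\infty+1$. Then $T(w_j)\in\mathcal A$, and $T(w_j)\to u$ in $W^{1,p}(\Omega)$ by dominated convergence.
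\end{proof}

Now let $n=2$ and $1\le p\le2$, and let $\Phi\in L^{p'}(\Omega;\R^2)$ satisfy $\Phi\perp C^\infty(\R^2)$. Extended by zero, $\Phi$ is divergence free in $\R^2$. Hence $\Phi=\nabla^\perp v$ for a unique compactly supported $v\in W^{1,p'}(\R^2)\subset W^{1,2}(\R^2)$, the \emph{stream function} of $\Phi$. Note that $\nabla v=0$ almost everywhere on $K$.

We always use the precise representative: $v(x)$ is the limit as $r\to0$ of the averages of $v$ over $B(x,r)$ if this limit exists, and zero otherwise. For $p<2$ it is continuous. For $p=2$ it is quasicontinuous, that is, its restriction to the complement of suitable open sets of arbitrarily small $2$-capacity is continuous \cite[Theorem 6.2.1]{AH}. By \cite[Theorem 1.1]{MSZ} it satisfies the coarea formula
\begin{equation}\label{coarea}
\int_E|\nabla v|\,dx=\int_\R\mathcal H^1\big(E\cap v^{-1}(t)\big)\,dt
\end{equation}
for every Borel set $E\subset\R^2$.

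We also need an elementary inequality. Suppose that $f\in W^{1,1}(B(x,r))$ and that, for almost every $0<s<r$, the absolutely continuous representative of $f$ on $\partial B(x,s)$ takes the value $c$. On such a circle $|f-c|\le\int_{\partial B(x,s)}|\nabla f|$, and integration gives
\begin{equation}\label{circle}
\int_{B(x,r)}|f-c|\,dy\le2\pi r\int_{B(x,r)}|\nabla f|\,dy.
\end{equation}
If \eqref{circle} holds for $f=v$ and all small $r$, then $v(x)=c$. Indeed, by H\"older's inequality the average of $|v-c|$ over $B(x,r)$ is at most $2\sqrt\pi\,\|\nabla v\|_{L^2(B(x,r))}$, which tends to zero.

The next lemma is the key to the planar results.

\begin{lem}\label{key}
Let $1\le p\le2$, let $\Phi\in L^{p'}(\Omega;\R^2)$ satisfy $\Phi\perp W^{1,\infty}(\Omega)$, and let $v$ be its stream function. Then
\begin{enumerate}[\rm 1)]
\item $\theta(v)\Phi\perp W^{1,\infty}(\Omega)$ for every $\theta\in C_c^\infty(\R)$;
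\item $v$ is constant on each component of $K$;
\item $|v(K\setminus P(\Omega))|=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathcal D$ be the space of smooth divergence free fields with compact support in $\Omega$. We claim that $\Phi$ lies in the $L^1$-closure of $\mathcal D$. Otherwise some bounded field $\Psi$ annihilates $\mathcal D$ while $\int_\Omega\Phi\cdot\Psi\ne0$. By de Rham's theorem \cite[Chapter I, \S1]{T}, $\Psi=\nabla w$ for a locally Lipschitz function $w$ on $\Omega$. The truncations of $w$ belong to $W^{1,\infty}(\Omega)$, so $\int_{\{|w|<M\}}\Phi\cdot\Psi=0$ for every $M$. Letting $M\to\infty$ gives a contradiction.

Choose $\Phi_k\in\mathcal D$ with $\Phi_k\to\Phi$ in $L^1$, and write $\Phi_k=\nabla^\perp v_k$ with $v_k\in C_c^\infty(\R^2)$. The functions $v_k$ vanish outside a fixed disk. Hence $v_k\to v$ in $W^{1,1}(\R^2)$, and we may assume convergence almost everywhere. The fields $\theta(v_k)\Phi_k$ belong to $\mathcal D$ and tend to $\theta(v)\Phi$ in $L^1$. This proves 1).

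Let $S$ be a component of $K$ with more than one point. Each $v_k$ is locally constant near $K$, so it takes a single value $c_k$ on $S$. If $x\in S$ and $0<r<\frac12\diam S$, then every circle $\partial B(x,s)$ with $s<r$ meets $S$. Thus \eqref{circle} holds for $v_k$ and $c_k$. In particular $(c_k)$ is bounded; let $c$ be one of its limit points. Then \eqref{circle} holds for $v$ and $c$, for all such $x$ and $r$. Hence $v=c$ at every point of $S$, which proves 2).

Finally, \eqref{coarea} with $E=K$ shows that $\mathcal H^1(K\cap v^{-1}(t))=0$ for almost every $t$. On the other hand, if $t\in v(K\setminus P(\Omega))$, then by 2) the set $K\cap v^{-1}(t)$ contains a connected set with more than one point, and so it has positive length. This proves 3).
\end{proof}

\subsection{Localization in the inner metric}

Let $\widehat\Omega$ be the completion of $(\Omega,\dist_\Omega)$. For $\xi\in\widehat\Omega$ and $r>0$ put
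$$U(\xi,r)=\{x\in\Omega\colon\dist_\Omega(x,\xi)<r\}.$$
This is a domain of diameter at most $2r$: any two of its points can be joined within it, by almost shortest curves, to a point of $\Omega$ close enough to $\xi$.

The space $\widehat\Omega$ need not be compact, but it is almost compact in the sense of capacity. The cut-off functions that express this are of a type familiar from Dirichlet forms, cf. \cite{RS}.

\begin{lem}\label{local}
Let $n\ge2$ and $1\le p<\infty$. Suppose that for every $\xi\in\widehat\Omega$ there is $r>0$ such that $u|_{U(\xi,r)}\in H^{1,p}(U(\xi,r))$ for all $u\in W^{1,p}(\Omega)$. Then $\Omega$ is a $p$-density domain.
\end{lem}

\begin{proof}
Let $u\in W^{1,p}(\Omega)$ be bounded and let $\epsilon>0$. For $k\ge1$ choose a finite set $S_k\subset\Om{}$ with
$$|\{x\in\Omega\colon\dist_\Omega(x,S_k)>2^{-k}\}|\le(\epsilon4^{-k})^p,$$
and define on $\Omega$
$$\eta_k=\min\big\{1,(2^k\dist_\Omega(\cdot,S_k)-1)_+\big\},\qquad\psi_m=\Big(1-\sum_{k\le m}\eta_k\Big)_+.$$
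Then $\psi_m\in W^{1,\infty}(\Omega)$ and $\|\eta_k\|_{W^{1,p}}\le2\epsilon2^{-k}$, so that $\|1-\psi_m\|_{W^{1,p}}\le2\epsilon$. Moreover $\psi_m$ vanishes outside
$$X_m=\{\xi\in\widehat\Omega\colon\dist_\Omega(\xi,S_k)\le2^{1-k}\text{ for all }k\le m\}.$$
The set $X=\bigcap_mX_m$ is closed and totally bounded, hence compact. Cover it by finitely many open balls of $\widehat\Omega$ with centers $\xi_i$ and radii $r_i/3$, where $r_i$ is given by the assumption. These balls cover $X_m$ for some $m$. Indeed, a sequence of uncovered points $y_m\in X_m$ would be totally bounded, and would have a limit point in $X$.

Put $\theta_i=\min\{1,(2-3\dist_\Omega(\cdot,\xi_i)/r_i)_+\}$. For $w\in W^{1,\infty}(U(\xi_i,r_i))$, the zero extension of $\theta_iw$ is in $W^{1,\infty}(\Omega)$. Hence $\theta_iu\in H^{1,p}(\Omega)$. Since $H^{1,p}(\Omega)$ is invariant under multiplication by functions in $W^{1,\infty}(\Omega)$, we get
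$$\psi_mu=\frac{\psi_m}{\max\{1,\sum_i\theta_i\}}\sum_i\theta_iu\in H^{1,p}(\Omega).$$
As $u$ is bounded and $0\le\psi_m\le1$, these functions tend to $u$ in $W^{1,p}(\Omega)$ when $\epsilon\to0$. Bounded functions are dense, and the lemma follows.
\end{proof}

\subsection{Plane topology}

We use the following classical facts.

\begin{enumerate}[\rm(T1)]
\item Let $\Omega$ be a bounded planar domain and $S$ a bounded component of $K$. Every neighborhood of $S$ contains a closed Jordan region $D$ with $S\subset\inte D$ and $\partial D\subset\Omega$. This is Zoretti's theorem \cite[Chapter VI]{W}, combined with the fact that $S$ does not separate the plane.
\item Every arc in $\R^2$ can be mapped onto a segment by a homeomorphism of $\R^2$. Every homeomorphism between two compact totally disconnected subsets of $\R^2$ extends to a homeomorphism of $\R^2$; see \cite[Chapters 10 and 13]{M}. In particular any Cantor set in $\R^2$ can be moved onto any other, and any compact totally disconnected set can be moved into a line.
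\item Let $G_j$ be pairwise disjoint open topological disks in the sphere $\mathbb S^2=\R^2\cup\{\infty\}$, with spherical diameters tending to zero if there are infinitely many. Let $L_j\subset G_j$ be compact and let $B_j$ be a neighborhood of a point $a_j\in G_j$. Then some homeomorphism of $\mathbb S^2$ is the identity outside $\bigcup_jG_j$, fixes each $a_j$, and maps each $L_j$ into $B_j\cap G_j$.
\end{enumerate}
To obtain (T3), identify $(G_j,a_j)$ with $(\R^2,0)$ and use a radial homeomorphism that is the identity outside a compact set. These maps combine to a homeomorphism because the diameters tend to zero.

\section{Proof of Theorem~\ref{capacity}}

We first prove the theorem and Corollary~\ref{lewis}. The density result for $p>2$ is given at the end of the section.

\begin{proof}[Proof of Theorem~\ref{capacity}, part \textup{1)}]
Write $P=P(\Omega)$ and $\Sigma=\Sigma_p(\Omega)$. For a $p$-density domain $\Sigma$ is empty. Conversely, assume that $\capa_p(P\cap\Sigma)=0$. Fix a bounded $u\in W^{1,p}(\Omega)$ and a field $\Phi\in L^{p'}(\Omega;\R^2)$ with $\Phi\perp W^{1,\infty}(\Omega)$, and let $v$ be its stream function. By Lemma~\ref{dual} we have to show that $\int_\Omega\Phi\cdot\nabla u\,dx=0$.

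There are open sets $G_i\supset P\cap\Sigma$ with $\capa_p(G_i)\to0$ such that the restriction of $v$ to $\R^2\setminus G_i$ is continuous. Choose $\eta_i\to0$ in $W^{1,p}(\R^2)$ with $0\le\eta_i\le1$ and $\eta_i=1$ almost everywhere in $G_i$. Then $(1-\eta_i)u\to u$ in $W^{1,p}(\Omega)$. We may therefore assume that $u=0$ almost everywhere in $G\cap\Omega$, where $G$ is one of the sets $G_i$.

The set $Y=v(\Sigma\setminus G)$ is compact. Since $\Sigma\setminus G\subset K\setminus P$, Lemma~\ref{key} gives $|Y|=0$. Let $\theta\in C_c^\infty(\R\setminus Y)$. The set
$$L=\{x\in\overline\Omega\setminus G\colon v(x)\in\spt\theta\}$$
is compact and does not meet $\Sigma$. Pick $\psi\in C_c^\infty(\R^2\setminus\Sigma)$ with $\psi=1$ near $L$. A finite partition of unity shows that $\psi u\in H^{1,p}(\Omega)$. The gradient of $(1-\psi)u$ vanishes almost everywhere in $(G\cup L)\cap\Omega$, and $\theta(v)$ vanishes in the rest of $\Omega$. Hence
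\begin{equation}\label{vanish}
\int_\Omega\theta(v)\Phi\cdot\nabla u\,dx=\int_\Omega\theta(v)\Phi\cdot\nabla(\psi u)\,dx=0,
\end{equation}
where the last equality holds because $\theta(v)\Phi\in L^{p'}$ and, by Lemma~\ref{key}, $\theta(v)\Phi\perp W^{1,\infty}(\Omega)$.

Now let $\theta$ increase to the characteristic function of $\R\setminus Y$. By \eqref{coarea} we have $\Phi=0$ almost everywhere on $v^{-1}(Y)$. Dominated convergence in \eqref{vanish} yields $\int_\Omega\Phi\cdot\nabla u\,dx=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{lewis}]
Let $\Phi\in L^{p'}(\Omega;\R^2)$ satisfy $\Phi\perp C^\infty(\R^2)$. Its stream function $v$ equals a constant $c_i$ on $O_i$. Every small circle centered at a point $x\in\partial O_i$ meets $O_i$ in a nonempty open set, so \eqref{circle} gives $v(x)=c_i$.

Repeat the preceding proof with $\partial\Omega$ in place of $\Sigma$ and $\partial\Omega\setminus\bigcup_i\partial O_i$ in place of $P\cap\Sigma$. The set $Y$ is now countable, and $\psi u$ has compact support in $\Omega$. The field $\theta(v)\Phi$ is the rotated gradient of a function of $v$, so it is divergence free. Thus \eqref{vanish} holds again, and Lemma~\ref{dual} applies with $\mathcal A=C^\infty(\R^2)$.
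\end{proof}

\begin{proof}[Proof of Theorem~\ref{capacity}, part \textup{2)}]
We identify $\R$ with the first axis and assume that $E\subset[-\frac12,\frac12]$. Let $I_j$ be the bounded components of $\R\setminus E$, and let $B_j$ be the open disk with diameter $I_j$. Since points have zero $p$-capacity, there are open intervals $J_j\subset\subset I_j$ and functions $\eta_j\in C_c^\infty(B_j)$ with $\eta_j=1$ near $\overline{J_j}$ and $\|\eta_j\|_{W^{1,p}}\le2^{-j}$. Set
$$\Omega=B(0,2)\setminus\Big([-1,1]\setminus\bigcup_jJ_j\Big).$$
Then $P(\Omega)\subset E$. Fix $\zeta\in C_c^\infty(B(0,1))$ with $\zeta=1$ on $E$. The function $u$ that equals $\zeta(1-\sum_j\eta_j)$ for $x_2>0$ and zero elsewhere belongs to $W^{1,p}(\Omega)$.

As $\capa_p(E)>0$, the restrictions to $E$ of test functions of small $W^{1,p}$-norm form a convex set disjoint from $\{f\in C(E)\colon f>1\}$. Separating the two sets, we obtain a probability measure $\mu$ on $E$ such that $\phi\mapsto\int\phi\,d\mu$ extends to a bounded functional $\ell$ on $W^{1,p}(\R^2)$. This measure has no atoms. For $w\in W^{1,p}(\Omega)$ put
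$$w^\pm(x)=(\zeta w)(x_1,\pm|x_2|),\qquad\Lambda(w)=\ell(w^+)-\ell(w^-).$$
Then $\Lambda$ is a bounded functional, and $\Lambda(u)=1$ because each $\eta_j$ vanishes on $E$. If $w\in W^{1,\infty}(\Omega)$, then $w^+$ and $w^-$ are Lipschitz and agree on each $J_j$. Since $E$ is nowhere dense in $\R$, they also agree at every non-isolated point of $E$, that is, $\mu$-almost everywhere. Hence $\Lambda(w)=0$, and $u\notin H^{1,p}(\Omega)$.
\end{proof}

\begin{lem}\label{nocluster}
If the holes of a bounded domain $\Omega\subset\R^2$ do not cluster, then $\Omega$ is a $p$-density domain for every $1\le p<\infty$.
\end{lem}

\begin{proof}
Let $\xi\in\widehat\Omega$. The domains $U(\xi,1/j)$ decrease and their diameters tend to zero. Hence one of them, call it $U$, contains no Jordan curve surrounding uncountably many points of $K$. Let $\widetilde U$ be the union of $U$ and the interiors of all Jordan curves in $U$. This is a bounded simply connected domain. Countably many of the interiors suffice to form the union, so $K\cap\widetilde U$ is countable.

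Almost every line parallel to an axis misses this relatively closed countable set. Therefore each $u\in W^{1,p}(\Omega)$ belongs to $W^{1,p}(\widetilde U)$. By \cite{KZ}, $\widetilde U$ is a $p$-density domain, and so $u|_U\in H^{1,p}(U)$. Now apply Lemma~\ref{local}.
\end{proof}

\section{Proofs of Theorems~\ref{space} and~\ref{main}}

We describe two configurations, each of which rules out density whatever the rest of the domain looks like. We then move the given domain into one of them by a homeomorphism.

\subsection{A product of Cantor sets}

Let $F\subset[0,1]$ be the Cantor set obtained by removing, at step $k\ge1$, the central open interval of length $4^{-k}$ from each of the $2^{k-1}$ remaining intervals. Then $|F|=\frac12$ and
\begin{equation}\label{gaps}
\int_{[-R,R]\setminus F}\dist(t,F)^{-1/4}\,dt<\infty\qquad\text{for every }R>0,
\end{equation}
because $\sum_k2^k4^{-3k/4}<\infty$. Let $A$ be the union of $F$ and the midpoints of the removed intervals. This is a compact totally disconnected set, and $F\subset\overline{A\setminus F}$.

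Let $C\subset(0,1)$ be a symmetric Cantor set whose $k$th generation, $k\ge0$, consists of $2^k$ intervals of length $\ell_k=2^{-k-1}/(k+1)$. Then $|C|=0$. Let $\kappa\colon\R\to[0,1]$ be its Cantor function, so that $\kappa$ is locally constant off $C$, $\kappa(0)=0$ and $\kappa(1)=1$. If $\ell_{k+1}\le|s-t|<\ell_k$, then $|\kappa(s)-\kappa(t)|\le2^{1-k}$. Hence $\kappa$ is H\"older continuous with every exponent less than one. Finally set
$$Z=A^{n-1}\times[0,1].$$

\begin{lem}\label{model}
Let $n\ge2$, and let $\Omega\subset\R^n$ be a bounded domain with $Z\setminus\Omega=F^{n-1}\times C$. Then $\Omega$ is not a $p$-density domain for any $1\le p<\infty$.
\end{lem}

\begin{proof}
Write $x=(x',x_n)$. Take $\zeta\in C_c^\infty((0,1))$ with $\zeta=1$ near $C$. Since $|C|=0$, the formula
$$\Lambda(w)=\int_{F^{n-1}\times(0,1)}\big(\zeta(x_n)D_nw+\zeta'(x_n)w\big)\,dx$$
defines a bounded functional on $W^{1,p}(\Omega)$.

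Let $w\in W^{1,\infty}(\Omega)$ and $x'\in F^{n-1}$. The point $x'$ is a limit of points $x_k'\in A^{n-1}\setminus F^{n-1}$. The segments $\{x_k'\}\times[0,1]$ lie in $\Omega$, and $w$ is uniformly Lipschitz on them. By the continuity of $w$ in $\Omega$, the function $w(x',\cdot)$ is Lipschitz on $[0,1]\setminus C$. It thus extends to a Lipschitz function on $[0,1]$, and we conclude that $\Lambda(w)=0$.

Next let $d(x')=\dist(x',F^{n-1})$, let $\varrho$ be a standard mollifier on $\R$, and define
$$u(x)=\int_\R\kappa\big(x_n-d(x')s\big)\varrho(s)\,ds.$$
Where $d>0$, this function is locally Lipschitz, and the H\"older continuity of $\kappa$ with exponent $1-\frac1{4p}$ gives $|\nabla u|^p\lesssim d^{-1/4}$. Every other point of $\Omega$ has $x_n\notin C$, and $u$ is constant near it. Since $d(x')\ge\dist(x_i,F)$ for each $i<n$, it follows from \eqref{gaps} that $u\in W^{1,p}(\Omega)$. On $F^{n-1}\times((0,1)\setminus C)$ we have $u=\kappa(x_n)$ and $\nabla u=0$. Therefore
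$$\Lambda(u)=|F|^{n-1}\int_0^1\zeta'\kappa\,dt=-|F|^{n-1}\ne0.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{space}]
By Lemma~\ref{model} it suffices to find $h$ with $Z\setminus h(\Omega)=F^{n-1}\times C$. We may replace $\Omega$ by its image under any homeomorphism of $\R^n$.

\smallskip\noindent\textbf{Step 1: A flat cube that meets $K$ in a Cantor set.}
We may assume that $Q\times\{0\}\subset\Omega$, where $Q=[-2,2]^{n-1}$. The function
$$\tau(x')=\min\{t>0\colon(x',t)\in K\}$$
is finite, positive and lower semicontinuous on $Q$. By Lusin's theorem its restriction to some Cantor set $C_0\subset[-1,1]\times\{0\}^{n-2}$ is continuous. Then $\tau\chi_{C_0}$ is upper semicontinuous, so by Hahn's insertion theorem there is a continuous $\sigma_1$ on $Q$ with $\tau\chi_{C_0}\le\sigma_1\le\tau$. The function $\sigma=\sigma_1/(1+\dist(\cdot,C_0))$ satisfies $\sigma=\tau$ on $C_0$ and $0\le\sigma<\tau$ on $Q\setminus C_0$. Extend $\sigma$ continuously to $\R^{n-1}$. After applying the map $(x',x_n)\mapsto(x',x_n-\sigma(x'))$ we have
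\begin{equation}\label{flat}
K\cap(Q\times\{0\})=C_0\times\{0\}.
\end{equation}

\smallskip\noindent\textbf{Step 2: Moving $Z$ into the cube.}
By (T2), a homeomorphism acting on the last two coordinates of $\R^{n-1}$ maps $A^{n-1}$ onto $A^{n-3}\times A_1\times\{0\}$, with $A_1\subset\R$ compact and totally disconnected. After $n-2$ such steps $A^{n-1}$ lies in the first axis. Permuting the coordinates, we obtain a homeomorphism $g_1$ of $\R^n$ that maps $Z$ into the plane $\Pi=\R^2\times\{0\}^{n-2}$.

By (T2) again, a homeomorphism $g_2$ of $\Pi$ maps the Cantor set $g_1(F^{n-1}\times C)$ onto $C_0\times\{0\}$. Composing with a radial compression that fixes the closed unit disk, we may assume that $g_2(g_1(Z))\subset[-2,2]^2\times\{0\}^{n-2}$. This square lies in $Q\times\{0\}$ because $n\ge3$. Extend $g_2$ to $\R^n$ by the identity in the other variables, and put $h=(g_2\circ g_1)^{-1}$. Then \eqref{flat} gives $Z\cap h(K)=F^{n-1}\times C$.
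\end{proof}

In the plane the same configuration can be built from one-point components.

\begin{lem}\label{uncountable}
Let $\Omega\subset\R^2$ be a bounded domain with $P(\Omega)$ uncountable. There is a homeomorphism $h$ of $\R^2$ such that $h(\Omega)$ is not a $p$-density domain for any $1\le p<\infty$.
\end{lem}

\begin{proof}
The set $K\setminus P(\Omega)$ is the union over $m$ of the closed sets formed by the continua of diameter $1/m$ in $K$. Hence $P(\Omega)$ is an uncountable Borel set, and it contains a Cantor set $C_0$. By (T2) we may assume that $C_0=F\times C$. It remains to move $K\setminus C_0$ off $Z$. We work in $\mathbb S^2$ and add $\infty$ to $K$.

By (T1) and compactness there are finite families $\mathcal F_m$ of closed Jordan regions of diameter less than $1/m$, with boundaries in $\Omega$, whose interiors meet and cover $C_0$. We may arrange that each $D\in\mathcal F_{m+1}$ lies in the interior of some $D'\in\mathcal F_m$. Join $\partial D$ to $\partial D'$ by an arc in $\Omega\cap D'$; to find one, stop an arc in $\Omega$ when it first reaches $\partial D'$. Also join the boundaries of the regions in $\mathcal F_1$ to one another by finitely many arcs in $\Omega$. The union $X$ of $C_0$ and all these curves and arcs is a continuum, and $X\cap K=C_0$.

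Let $G_j$ be the components of $\mathbb S^2\setminus X$ that meet $K$. They are open topological disks. If $G_j$ meets the interior of a region in $\mathcal F_m$, then it is contained in this region. It follows that $\overline{G_j}\cap C_0=\emptyset$, and so $L_j=K\cap G_j$ is compact. The part of $K$ not covered by the interiors of the regions in $\mathcal F_m$ is compact and disjoint from $X$, so it meets only finitely many $G_j$. All the other $G_j$ have diameter less than $1/m$.

Since $Z$ is compact and nowhere dense, we can choose $a_j\in G_j\setminus Z$, with $a_j=\infty$ if $\infty\in G_j$. By (T3) some homeomorphism $h$ fixes $\infty$ and every point of $C_0$, and maps each $L_j$ into $\mathbb S^2\setminus Z$. Then $Z\setminus h(\Omega)=F\times C$, and Lemma~\ref{model} applies.
\end{proof}

\subsection{A wall with thin passages}

For $p>2$ one bad boundary point suffices. Define
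$$\Delta=\{re^{it}\colon0<r\le1,\ -\tfrac{9\pi}8\le t\le\tfrac{5\pi}8\},\qquad N=\{x\in\R^2\colon0\le x_2\le3e^{-1/|x_1|}\},$$
where $e^{-1/0}=0$, and for $k\ge4$
$$R_k^\pm=\{x\in\R^2\colon2^{-k}\le\pm x_1\le2^{3-k},\ e^{-2^k}\le x_2\le2e^{-2^k}\}.$$
These rectangles are pairwise disjoint and lie in $N\cap\inte\Delta$.

\begin{lem}\label{wall}
Let $\Omega\subset\R^2$ be a bounded domain such that $0\in K$ and $K\cap\Delta$ is covered by the interiors of the rectangles $R_k^\pm$. Suppose that each $K\cap R_k^\pm$ contains a continuum $S_k^\pm$ that meets both of the lines $x_1=\pm\frac32\,2^{-k}$ and $x_1=\pm6\cdot2^{-k}$. Then $\Omega$ is not a $p$-density domain for any $2<p<\infty$.
\end{lem}

\begin{proof}
The sectors $T^\pm=\{re^{\pm it}\colon0<r<\frac1{16},\ \frac\pi4<t<\frac\pi2\}$ lie in $\Omega$. By Morrey's inequality each $w\in W^{1,p}(\Omega)$ has a limit at the origin within $T^+$ and within $T^-$, and the difference $\Lambda(w)$ of these limits is a bounded functional.

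The segment joining $(2^{-k},-2^{1-k})$ to $(2^{-k},2^{1-k})$ meets at most four of the rectangles. Their boundaries lie in $\Omega$ and have length $\lesssim2^{-k}$. Going around them, we see that the inner distance between the end points is $\lesssim2^{-k}$. Hence $\Lambda$ vanishes on $W^{1,\infty}(\Omega)$.

Let $B=B(0,\frac18)$ and $\rho=\chi_N/|x_1|$. Then $\rho\in L^p(B)$, and $\rho$ is locally bounded and upper semicontinuous away from the origin. For $x\in\Omega\cap B$ put
$$u(x)=\min\Big\{\log\tfrac{11}{10},\ \inf_\gamma\int_\gamma\rho\,ds\Big\},$$
where $\gamma$ runs over the rectifiable curves in $\Omega\cap B$ from the open lower half-plane to $x$. The function $u$ is locally Lipschitz, $|\nabla u|\le\rho$ almost everywhere, and $u=0$ on $T^-$.

Let $\gamma$ be such a curve ending in $T^+$. It has a subcurve $\gamma'$ in $N\setminus\{0\}$ that joins the lower boundary of $N$ to the upper one. By symmetry assume that $\gamma'$ starts at $(s,0)$ with $s>0$, and choose $k$ with $2^{1-k}\le s<2^{2-k}$. The continuum $S_k^+\subset N$ has points on both sides of the strip $\frac{10}{11}s\le x_1\le\frac{11}{10}s$. If $\gamma'$ stayed in this strip, it would separate these points in $N$ and so meet $S_k^+$. This is impossible, since $\gamma'\subset\Omega$. Thus $\gamma'$ leaves the strip, and $\int_{\gamma'}\rho\,ds\ge\log\frac{11}{10}$.

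Hence $u=\log\frac{11}{10}$ on $T^+$. Multiplying $u$ by a function in $C_c^\infty(B)$ that equals one near the origin, we get an element of $W^{1,p}(\Omega)$ on which $\Lambda$ does not vanish.
\end{proof}

\begin{lem}\label{cluster}
Let $\Omega\subset\R^2$ be a bounded domain whose holes cluster. There is a homeomorphism $h$ of $\R^2$ such that $h(\Omega)$ is not a $p$-density domain for any $2<p<\infty$.
\end{lem}

\begin{proof}
By Lemma~\ref{uncountable} we may assume that $P(\Omega)$ is countable. We move $\Omega$ into the position of Lemma~\ref{wall} by a finite sequence of homeomorphisms, keeping the same names for the images of all sets.

\smallskip\noindent\textbf{Step 1: Clearing the sector.}
Let $U_j$ be as in the definition of clustering. Their closures shrink to a point, which we take to be the origin. It belongs to $K$, since the convex hull of each $U_j$ meets $K$. Pick $z_j\in U_j$ and join $z_j$ to $z_{j+1}$ by a path in $U_j$. Together with the origin these paths form a path, and its image contains an arc $\beta$ from $z_1$ to $0$. This arc meets every $U_j$, and $\beta\setminus\{0\}\subset\Omega$.

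By (T2) we may assume that $\beta=[0,2]\times\{0\}$. As $\Omega$ is open, there is a continuous $\phi\colon(0,\infty)\to(0,1)$ such that $re^{it}\in\Omega$ whenever $0<r\le1$ and $|t|\le\phi(r)$. On each circle $|z|=r$ apply the map that is affine in $t$ on $[-\phi(r),0]$, on $[0,\phi(r)]$ and on the remaining arc, fixes $t=0$, and sends $[-\phi(r),\phi(r)]$ onto $[-\frac{9\pi}8,\frac{5\pi}8]$. These maps form a homeomorphism of $\R^2$, after which $\Delta\subset\Omega$.

\smallskip\noindent\textbf{Step 2: Choosing the holes.}
Each $U_i$ contains a Jordan curve $\Gamma_i$ surrounding uncountably many points of $K$. Since $P(\Omega)$ is countable, $\Gamma_i$ surrounds a nondegenerate component $S$ of $K$. For large $i$ we have $0\notin S$, because $\diam S\le\diam U_i$ and only one component contains the origin. By (T1) there is a closed Jordan region $D$ inside $\Gamma_i$ with $S\subset\inte D$, $\partial D\subset\Omega$ and $0\notin D$.

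We can join $\partial D$ to $\Gamma_i$ in $\Omega$ without leaving the region bounded by $\Gamma_i$, and we can join $\Gamma_i$ to $\beta$ in $U_i$. So either $D$ meets $\beta$, or we can attach to $D$, at one end point, an arc in $\Omega$ that reaches $\beta$ within the convex hull of $U_i$. Let $G$ be a sufficiently small Jordan neighborhood of the resulting set. Then $G$ meets $\beta$, the set $K\cap G=K\cap D$ is compact, and $0\notin\overline G$.

Letting $i$ increase rapidly, we obtain pairwise disjoint open topological disks $G_j$ that shrink to the origin, such that $K\cap G_j$ is compact and contains a nondegenerate continuum $S_j$. We also obtain points $a_j\in G_j\cap\beta$ with $1>|a_1|>|a_2|>\cdots$.

\smallskip\noindent\textbf{Step 3: Building the wall.}
List the rectangles as $(R_j)=(R_4^+,R_4^-,R_5^+,R_5^-,\dots)$, and choose $b_j\in\inte R_j$ with $|b_j|$ strictly decreasing. A radial homeomorphism that fixes the unit circle takes each $a_j$ to $(|b_j|,0)$. Follow it by a continuous family of homeomorphisms of the circles $|z|=r$ that fix the angles in $[\frac{5\pi}8,\frac{7\pi}8]$ and take $(|b_j|,0)$ to $b_j$. Both maps preserve $\Delta$. Now $\Delta\subset\Omega$ and $b_j\in G_j$.

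By (T3) we can push $K\cap G_j$ into $\inte R_j$ for all $j$ at once, leaving the rest of $K$ fixed. Afterwards $K\cap\Delta\subset\bigcup_j\inte R_j$ and $S_j\subset\inte R_j$. Finally, in each $R_j$ apply a homeomorphism that fixes $\partial R_j$ and takes two points of $S_j$ to the two lines required in Lemma~\ref{wall}. As $\diam R_j\to0$, these maps combine to a homeomorphism of $\R^2$. The assumptions of Lemma~\ref{wall} now hold.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{main}]
Both conditions are invariant under homeomorphisms of $\R^2$. Part 1) follows from Theorem~\ref{capacity} and Lemma~\ref{uncountable}. Part 2) follows from Lemmas~\ref{nocluster} and~\ref{cluster}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{intrinsic}]
The components of $\mathbb S^2\setminus\Omega$ correspond to the ends of $\Omega$, so their cardinality is a topological invariant of $\Omega$. Sufficiency therefore follows from Theorem~\ref{main}.

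For the converse, recall that $\Omega$ is homeomorphic to $\mathbb S^2\setminus M$ for a compact totally disconnected set $M$ of that same cardinality \cite{R}. We may assume that $\infty\in M$. Mapping $\R^2$ homeomorphically onto the unit disk, we get a bounded domain $\Omega'$, homeomorphic to $\Omega$, such that $P(\Omega')$ is the image of $M\setminus\{\infty\}$. If $M$ is uncountable, Lemma~\ref{uncountable} applies to $\Omega'$.

If $M$ is countably infinite, we choose $\infty$ to be an isolated point of $M$. Then $P(\Omega')$ contains a sequence of isolated points $a_j$ converging to a point $a\in P(\Omega')$. Remove from $\Omega'$ closed disks centered at the $a_j$, so small that the doubled disks are pairwise disjoint and meet $\R^2\setminus\Omega'$ only at their centers. The new domain $\Omega''$ is homeomorphic to $\Omega$, and $a\in P(\Omega'')$. By (T1) there are nested Jordan regions $D_j$ shrinking to $a$ with $\partial D_j\subset\Omega''$. The domains $\Omega''\cap\inte D_j$ show that the holes of $\Omega''$ cluster. Thus Lemma~\ref{cluster} applies for every $p>2$.
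\end{proof}

\end{document}
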